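\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}

\title{The Self-Localized Higgs in an Interacting Quantum Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burgess, de Rham and van Nierop found that a bulk Higgs field coupled to a codimension-2 brane has an expectation value that depends only logarithmically on its bulk mass, $m_B$. Their calculation is classical, their bulk is free, and their Higgs boson mass still scales with $m_B$. We prove that the logarithm survives when the bulk interacts and is integrated out exactly, using a lattice with cutoff $\Lambda$ as the ultraviolet completion. The induced brane mass term lies between those of two free bulk fields. For a doublet with quartic coupling $g\le\Lambda^{-2}$ their squared masses are $m_B^2+0.29\,g\Lambda^4$ and twice this, so all bulk power divergences end up inside the logarithm. With a brane kinetic term, and with brane fluctuations at tree level, the Higgs pole mass is also only logarithmically sensitive to the bulk. It can stay at the weak scale when the bulk is many orders of magnitude heavier, and the Higgs couplings to fermions then approach their Standard Model values. At large $N$ we include brane loops as well. The only power divergence left outside a logarithm is the ordinary four-dimensional one, which is independent of the bulk potential.
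\end{abstract}

\section{Introduction}

A scalar mass is sensitive to heavy physics because of loops. A proposal for weakening this sensitivity must therefore be tested in an interacting quantum theory. In this paper we carry out that test, nonperturbatively, for a Higgs field that lives in six dimensions and is driven to condense by a potential on a 3-brane.

The proposal is due to Burgess, de Rham and van Nierop \cite{BdRvN}. Take a free bulk field of mass $m_B$, and a brane of thickness $1/\Lambda$ with potential $-\frac12\lambda_2\phi^2+\frac14\lambda_4\phi^4$. Classically, the field on the brane takes the value $\varphi$ given by
\begin{equation}\label{classical}
 \lambda_4\varphi^2=\lambda_2-\frac{2\pi}{\ell}\,,\qquad
 \ell=\ln\frac{\Lambda}{m_B}+O(1)\,.
\end{equation}
There is also a `self-localized' state below the continuum. Its mass is $m_B$ times a function of the renormalized brane coupling. Ref.~\cite{BdRvN} argues on dimensional grounds that the weak dependence of $\varphi$ on $m_B$ should make it stable against radiative corrections.

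Closely related classical results were obtained earlier by Dudas, Papineau and Rubakov \cite{DPR} and by Dudas and Papineau \cite{DP}, who also summed loops of brane fermions at large $N$. The renormalization of codimension-2 couplings is developed in refs.~\cite{GW,CdR}, and thresholds due to heavy brane particles are computed in ref.~\cite{BHT}. Ref.~\cite{DB} studies the mixing of a brane Higgs with a free bulk scalar, and ref.~\cite{FMV} solves large-$N$ models with an interacting defect in a free bulk. For an interacting bulk, Fukaya, Osada and Rastrelli \cite{FOR} have recently proved existence and uniqueness of the classical localized condensate, for a single-power nonlinearity and a quadratic brane potential. We know of no result that controls eq.~\eqref{classical} when the bulk is both interacting and quantum.

The difficulty is that a quartic coupling $g$ has dimension (mass)$^{-2}$ in six dimensions. Loops shift $m_B^2$ by an amount of order $g\Lambda^4$, and the shift depends on the distance to the brane. They also generate brane interactions, starting with $\delta\lambda_2\sim g\Lambda^2$, and each further loop brings another power of $g\Lambda^2$. It is therefore not enough to insert a corrected value of $m_B$ into eq.~\eqref{classical}.

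We show that the sum of all these effects can be bounded above and below by the effect of a free field. The two comparison masses are explicit, and they differ by only a factor of order one. This establishes eq.~\eqref{classical}, with an error bound, for the exact bulk path integral. The tools are known inequalities for Gibbs measures, due to Brascamp and Lieb \cite{BL}, Otto and Menz \cite{Menz} and Veysseire \cite{Veysseire}. What is new is their use to determine the brane effective action, and the consequences that follow.

We also extend the logarithmic dependence from the expectation value to the Higgs mass. For this we keep a brane kinetic term, which ref.~\cite{BdRvN} introduces to give mass to the $W$ but does not include in the scalar spectrum. That such a term can make a bulk field behave four-dimensionally is familiar from ref.~\cite{DGP}. Here it is needed, since without it a light Higgs in a heavy bulk is as finely tuned as in four dimensions. None of this solves the hierarchy problem, because loops on the brane keep their usual quadratic divergence. The result is that the bulk adds no power sensitivity of its own.

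The bounds are derived in \S2, together with the vacuum and the light spectrum. In \S3 we apply them to the Higgs doublet and examine brane loops. We conclude in \S4, and two appendices contain the supporting estimates.

\section{Vacuum Energetics with a Quantum Bulk}

In this section we consider $N$ real scalars $\phi$. We first treat a free bulk, which supplies the functions needed for comparison, and then turn on the interactions. As in ref.~\cite{BdRvN}, gravity is neglected and the extra dimensions are large compared with the bulk Compton wavelength.

A nonperturbative statement requires a definite theory at short distances. We use a Euclidean hypercubic lattice of spacing $1/\Lambda$, and set $\Lambda=1$ until \S3. Its sites are $X=(x,y)\in\mathbb Z^4\times\mathbb Z^2$. The brane is at $y=0$, and $\phi_0(x)=\phi(x,0)$. The action is $S=S_B+S_b$, with
\begin{align}
 S_B&=\frac12{\sum_{\text{links}}}'\,|\phi_X-\phi_Y|^2+\sum_{X:\,y\neq0}U_B(\phi_X)\,,\\
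 S_b&=\sum_x\Big[\frac\kappa2\sum_\mu|\phi_0(x+\hat\mu)-\phi_0(x)|^2
      -\frac{\lambda_2}{2}|\phi_0|^2+\frac{\lambda_4}{4}|\phi_0|^4\Big]\,,
\end{align}
and $\kappa,\lambda_2,\lambda_4>0$. The prime omits links lying within the brane. All terms involving only brane sites are thus counted in $S_b$, which corresponds to cutting out the disc $r<1/\Lambda$ in ref.~\cite{BdRvN}.

We integrate over the bulk at fixed brane field (as in, for example, ref.~\cite{BN}):
\begin{equation}\label{Wdef}
 e^{-W[\phi_0]}=\int\prod_{X:\,y\ne0}\dd^N\!\phi_X\;e^{-S_B}\,.
\end{equation}
The brane field is then governed exactly by $S_b+W$. Averages, variances and covariances refer to the measure in eq.~\eqref{Wdef} unless stated otherwise.

\subsection{A free bulk}

For $U_B=\frac12M^2|\phi|^2$ the functional $W$ is quadratic. Its kernel is $\Gamma(M^2+\hat p^2)$, where $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$ and
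\begin{equation}\label{Gamma}
 \Gamma(M^2)=\min_\psi\Big[4-2\,b\cdot\psi+\psi\cdot(-\Delta_y+M^2)\psi\Big]\,.
\end{equation}
Here $\Delta_y$ is the transverse lattice Laplacian with a Dirichlet condition at $y=0$. The function $b(y)$ equals one on the four neighbours of the origin and zero elsewhere. The bracket is twice the energy of a profile $\psi$ that takes the value one on the brane.

The minimizer is $\psi_M=(-\Delta_y+M^2)^{-1}b$, the lattice version of $K_0(Mr)/K_0(M/\Lambda)$. It falls exponentially with $|y|$. By the maximum principle it lies between zero and one, and decreases as $M$ grows. From eq.~\eqref{Gamma}, $\Gamma$ is increasing and concave, with
\begin{equation}
 0<\Gamma<4\,,\qquad \Gamma'(M^2)=\sum_{y\neq0}\psi_M(y)^2\le\frac{\Gamma(M^2)}{M^2}\,.
\end{equation}

Since $\psi_M$ is proportional to the Green's function of the full square lattice, we have $\Gamma=1/D-M^2$, where $D$ is that function at coincident points. It is given by the complete elliptic integral, $D=k\,\mathbf K(k)/2\pi$ with modulus $k=4/(4+M^2)$. Hence
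\begin{equation}\label{ell}
 \Gamma(M^2)\equiv\frac{2\pi}{\ell(M)}\,,\qquad
 \ell(M)=\frac12\ln\frac{32}{M^2}+O(M^2\ln^2M)\,,\qquad
 \Gamma'(M^2)\simeq\frac{\pi}{\ell^2M^2}\,,
\end{equation}
where the expansions apply for $M\ll1$. Minimizing $S_b+W$ now reproduces eq.~\eqref{classical}.

We need three properties of the six-dimensional Green's function $G_M=(-\Delta+M^2)^{-1}$ with a Dirichlet condition on the brane. First,
\begin{equation}\label{I6}
 G_M(X,Y)\ge0\,,\qquad G_M(X,X)<I_6\,,\qquad
 I_d\equiv\int_{[-\pi,\pi]^d}\frac{\dd^dp}{(2\pi)^d}\,\frac1{\hat p^2}\,,
\end{equation}
with the standard values $I_6\simeq0.0931$ and $I_4\simeq0.155$ \cite{Montroll}. Next, put $s=2(\cosh E-1)$, which is the value of $-\hat p^2$ for a particle at rest with energy $E$. For $0\le s<M^2$,
\begin{align}
 \sum_{x,y'}\cosh(Ex^0)\,G_M(0,y;x,y')\,b(y')&=\psi_{\sqrt{M^2-s}}\,(y)\,,\label{sum1}\\
 \sum_{x,y,y'}\cosh(Ex^0)\,b(y)\,G_M(0,y;x,y')\,b(y')&=4-\Gamma(M^2-s)\,.\label{sum2}
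\end{align}
To check these, sum over the spatial components of $x$, diagonalize $\Delta_y$, and use
\[
 \sum_{n\in\mathbb Z}\frac{e^{-\omega|n|}}{2\sinh\omega}\cosh(En)=\frac1{2\cosh\omega-2\cosh E}\qquad(0\le E<\omega)\,.
\]

\subsection{An interacting bulk}

Now let $U_B$ be any even polynomial that is the sum of a convex function and a bounded one. Our one further assumption concerns a single lattice site. We assume there is a number $m_-^2>0$ such that, for every $h\in\mathbb R^N$, the probability measure proportional to $\exp[-6|\phi|^2-U_B(\phi)+h\cdot\phi]\,\dd^N\phi$ satisfies
\begin{equation}\label{gap}
 \Var_hF\le\frac{\av{|\nabla F|^2}_h}{12+m_-^2}\qquad\text{for all smooth }F\,.
\end{equation}
This holds whenever the Hessian obeys $U_B''\ge m_-^2$ \cite{BL}. A better value for the quartic potential is given in \S2.3.

Take a constant brane field of magnitude $\varphi$, and a unit vector $e\in\mathbb R^N$. The action $S_B$ depends on $\phi_0$ only through $\sum_x(2|\phi_0|^2-\phi_0\cdot B_x)$, where $B_x=\sum_yb(y)\phi(x,y)$. The second variation of $W$ in the direction $e$, at $\hat p^2=-s$ and zero spatial momentum, is therefore
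\begin{equation}\label{Pi}
 \Pi_e(s)=4-\sum_x\cosh(Ex^0)\,\Cov(e\cdot B_x,\,e\cdot B_0)\,.
\end{equation}
This is the exact self-energy that the bulk induces on the brane. Finally, let $m_+^2$ be any positive number with
\begin{equation}\label{mplusdef}
 \av{e\cdot U_B''(\phi_X)\,e}\le m_+^2\qquad\text{at every bulk site }X\,.
\end{equation}

Our central result is that, under these assumptions,
\begin{gather}
 \Gamma(m_-^2)\le\Pi_e(0)\le\Gamma(m_+^2)\,,\label{main}\\
 |\av{\phi(x,y)}|\le\varphi\,\psi_{m_-}(y)\,,\label{profile}
\end{gather}
and that $\Pi_e(s)$ is analytic for $|s|<m_-^2$, where it satisfies
\begin{equation}\label{slope}
 |\Pi_e'(s)|\le\Gamma'(m_-^2-|s|)\,.
\end{equation}
No expansion in the bulk couplings is involved. All three bounds are attained by a free field, with $m_\pm=M$ and $s\ge0$.

To derive them we take $x$ periodic and set $\phi=0$ outside a large transverse box, so that all integrals are finite-dimensional. We remove the box at the end.

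\subsubsection*{The lower bound and localization}

We use the following estimate of Otto and Menz (Theorem 2.3 of ref.~\cite{Menz}; see also Appendix~\ref{AppCov}). Consider a probability measure proportional to $e^{-S}$ on a finite product of Euclidean spaces, with $S$ a bounded perturbation of a convex function. Suppose that:
\begin{itemize}
\item every one-site conditional measure satisfies $\Var F\le\rho^{-1}\av{|\nabla F|^2}$;
\item the operator norm of $\nabla_X\nabla_YS$ is at most $j_{XY}$ for $X\ne Y$, where $\nabla_X=\partial/\partial\phi_X$;
\item the matrix $A$ with diagonal entries $\rho$ and off-diagonal entries $-j_{XY}$ is positive definite.
\end{itemize}
Then
\begin{equation}\label{OM}
 |\Cov(F,F')|\le\sum_{X,Y}(A^{-1})_{XY}\,\av{|\nabla_XF|^2}^{1/2}\av{|\nabla_YF'|^2}^{1/2}\,.
\end{equation}

In our case each site has twelve neighbours. The conditional measures are those appearing in eq.~\eqref{gap}, with $h$ the sum of the neighbouring fields. So $\rho=12+m_-^2$, while $j_{XY}$ is one for neighbours and zero otherwise. This gives $A=-\Delta+m_-^2$, and for any unit vectors $e,e'$ and any brane field,
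\begin{equation}\label{pointwise}
 |\Cov(e\cdot\phi_X,\,e'\cdot\phi_Y)|\le G_{m_-}(X,Y)\,.
\end{equation}
Inserting this in eq.~\eqref{Pi} and using eq.~\eqref{sum2} at $s=0$ gives the lower bound in eq.~\eqref{main}.

Since $U_B$ is even, $\av{\phi_X}$ vanishes at $\varphi=0$. If $n$ is the direction of the brane field, then
\begin{equation}
 \Big|\frac{\dd}{\dd\varphi}\av{e\cdot\phi_X}\Big|
 =\Big|\sum_{x'}\Cov(e\cdot\phi_X,\,n\cdot B_{x'})\Big|\le\psi_{m_-}(y)\,,
\end{equation}
by eqs.~\eqref{pointwise} and \eqref{sum1}. Integrating over $\varphi$ proves eq.~\eqref{profile}.

For the momentum dependence, note that $\cosh(Ex^0)$ is a Chebyshev polynomial in $1+s/2$. Its zeros all lie at negative $s$, so its coefficients as a polynomial in $s$ are nonnegative. By eq.~\eqref{pointwise}, each Taylor coefficient of $4-\Pi_e(s)$ is then bounded in magnitude by the corresponding coefficient of $4-\Gamma(m_-^2-s)$. The latter series converges for $|s|<m_-^2$, by eq.~\eqref{sum2}. This proves the analyticity and eq.~\eqref{slope}.

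\subsubsection*{The upper bound}

Here we use the Cram\'er--Rao argument. For fixed vectors $a_X$ and $u_X$, define $F=\sum_Xa_X\cdot\phi_X$ and $T=\sum_Xu_X\cdot\nabla_XS_B$. Integration by parts gives
\begin{equation}
 \av T=0\,,\qquad\av{FT}=a\cdot u\,,\qquad\av{T^2}=u\cdot\av{S_B''}\,u\,,
\end{equation}
where $S_B''=-\Delta+U_B''$. The inequality $\Var(F-T)\ge0$ therefore reads
\begin{equation}
 \Var F\ge2\,a\cdot u-u\cdot\av{S_B''}\,u\,.
\end{equation}
Choose $a_X=b(y)\,e$ and $u_X=\psi(y)\,e$, and divide by the number of brane sites. The left side becomes $4-\Pi_e(0)$. Using eq.~\eqref{mplusdef} on the right, we get
\begin{equation}
 \Pi_e(0)\le4-2\,b\cdot\psi+\psi\cdot(-\Delta_y+m_+^2)\psi\,.
\end{equation}
Minimizing over $\psi$ gives the upper bound in eq.~\eqref{main}.

\subsubsection*{Infinite volume}

Applying eqs.~\eqref{OM} and \eqref{I6} to powers of one component $\xi$ of $\phi_X$ gives, in any sufficiently large box,
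\begin{equation}\label{moments}
 \av{\xi^{2k}}\le\av{\xi^k}^2+k^2I_6\av{\xi^{2k-2}}\,.
\end{equation}
Start from $|\av\xi|\le\varphi$. For $k\ge2$, H\"older's inequality bounds $\av{\xi^k}^2$ by $\av{\xi^{2k-2}}^{k/(k-1)}$. Induction then bounds $\av{\xi^{2k}}$ by a numerical constant times $(I_6+\varphi^2)^k$.

It follows from eq.~\eqref{OM} that averages of local polynomials, and their $\varphi$-derivatives, are bounded uniformly in the volume. They therefore converge along a sequence of boxes, uniformly for bounded $\varphi$. The sums over $x$ converge with them, because eq.~\eqref{pointwise} gives uniform exponential decay. Our results apply to any such limit.

\subsection{The two comparison masses}

Eq.~\eqref{moments} shows that a finite $m_+$ exists for every potential we allow. For $\varphi\lesssim1$, $m_+^2$ is bounded by a linear combination of the magnitudes of the bulk couplings, with numerical coefficients. The power divergences are contained in this quantity, and by eqs.~\eqref{main} and \eqref{ell} the brane feels only its logarithm.

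Both masses can be given in closed form for
\begin{equation}
 U_B=\frac12m_B^2|\phi|^2+\frac g4|\phi|^4\,,\qquad g\ge0\,.
\end{equation}
Here $e\cdot U_B''e=m_B^2+g[|\phi|^2+2(e\cdot\phi)^2]$. Each component of $\phi_X$ has variance at most $I_6$, and $|\av{\phi_X}|\le\varphi$. So we may take
\begin{equation}\label{mplus}
 m_+^2=m_B^2+g\big[(N+2)I_6+3\varphi^2\big]\,.
\end{equation}
Appendix~\ref{AppGap} shows that eq.~\eqref{gap} holds with
\begin{equation}\label{mminus}
 m_-^2=m_B^2+\frac{Ngc}{c^2+(N+4)g}\,,\qquad c=12+m_B^2>0\,.
\end{equation}
Both masses thus contain a term of order $g$, which keeps the bounds close together even when loops dominate the bare mass. The bare $m_B^2$ may vanish or be negative, provided $m_-^2>0$.

Heavy bulk scalars can be included as further components. For instance, add a field $\chi$ that vanishes on the brane, with mass $M\ge m_B>0$ and interaction $\frac14g(|\phi|^2+\chi^2)^2$. For $e$ along $\phi$, the bounds then hold with $m_-=m_B$ and with $N+3$ in place of $N+2$ in eq.~\eqref{mplus}, however large $M$ is.

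\subsection{The vacuum and the self-localized state}

We now take $U_B$ to be $O(N)$ invariant, with $N\ge2$, and treat $S_b+W$ at tree level. This keeps every fluctuation off the brane and omits loops containing a $\phi_0$ propagator. We return to those loops in \S3.3.

Let $w(\varphi)$ be $W$ per brane site, and label the directions along and transverse to the background by $L$ and $T$. By $O(N)$ invariance, $\Pi_L(0)=w''$ and $\Pi_T(0)=w'/\varphi$. The energy density $V=-\frac12\lambda_2\varphi^2+\frac14\lambda_4\varphi^4+w$ therefore satisfies
\begin{equation}\label{Vprime}
 V'/\varphi=-\lambda_2+\lambda_4\varphi^2+\Pi_T(0)\,.
\end{equation}
Since $\Pi_T(0)>0$, all stationary points have $\varphi^2<\lambda_2/\lambda_4$. Choose $m_+$ to be valid for all $e$ throughout this range, and define
\begin{equation}
 \bar\Gamma=\tfrac12\big[\Gamma(m_+^2)+\Gamma(m_-^2)\big]\,,\qquad
 \delta=\Gamma(m_+^2)-\Gamma(m_-^2)\,.
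\end{equation}
Below, $\theta$ denotes a number in $[-1,1]$ that may differ at each occurrence.

Eqs.~\eqref{Vprime} and \eqref{main} show that the symmetry is unbroken for $\lambda_2\le\Gamma(m_-^2)$ and broken for $\lambda_2>\Gamma(m_+^2)$. At any nonzero stationary point,
\begin{align}
 \lambda_4\varphi^2&=\lambda_2-\Pi_T(0)=\lambda_2-\bar\Gamma+\tfrac12\theta\delta\,,\label{vev}\\
 V''&=2\lambda_2-3\Pi_T(0)+\Pi_L(0)=2(\lambda_2-\bar\Gamma+\theta\delta)\,.\label{curv}
\end{align}
Eq.~\eqref{vev} is the quantum version of eq.~\eqref{classical}. From now on we assume $\lambda_2-\bar\Gamma>\delta$. Every stationary point with $\varphi>0$ is then a strict minimum, so there is exactly one.

\subsubsection*{The light spectrum}

About this vacuum the inverse propagators are
\begin{equation}
 K_L(s)=V''-\kappa s+\Pi_L(s)-\Pi_L(0)\,,\qquad
 K_T(s)=-\kappa s+\Pi_T(s)-\Pi_T(0)\,.
\end{equation}
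The size of the bulk contribution to their slopes, relative to that of the brane, is bounded by
\begin{equation}\label{eta}
 \eta\equiv\frac{\Gamma'(m_-^2/2)}{\kappa}<\frac{8}{\kappa m_-^2}\,.
\end{equation}
Suppose the bulk is heavy enough that
\begin{equation}\label{heavy}
 \eta<1\qquad\text{and}\qquad V''<\tfrac12(1-\eta)\,\kappa m_-^2\,.
\end{equation}
On the disc $|s|\le m_-^2/2$, eq.~\eqref{slope} gives $|K_{L,T}'+\kappa|\le\eta\kappa$. Integrating along a straight segment shows that both functions are one-to-one there.

Thus $K_T$ vanishes only at $s=0$, which gives the $N-1$ Goldstone bosons. The function $K_L$ is positive at $s=0$ and negative at $s=m_-^2/2$. It has exactly one zero in the disc, which is real and simple. The corresponding pole has position and residue
\begin{equation}\label{pole}
 m_h^2=\frac{2(\lambda_2-\bar\Gamma+\theta\delta)}{\kappa\,(1+\theta\eta)}\,,\qquad
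 Z_h=-\frac1{K_L'(m_h^2)}=\frac1{\kappa\,(1+\theta\eta)}\,.
\end{equation}
We identify $m_h^2$ with $s$, which differs from $E^2$ by a relative amount of order $m_h^2/\Lambda^2$.

The bulk wave-function of this state is the linear response of $\av{\phi_X}$ to a perturbation of $\phi_0$ proportional to $e^{Ex^0}$. By eqs.~\eqref{pointwise} and \eqref{sum1}, its magnitude relative to its value on the brane is at most $\psi_k(y)$, with $k^2=m_-^2-m_h^2$. The state therefore remains exponentially localized in the quantum bulk.

\section{Consequences for the Hierarchy Problem}

We now identify $\phi$ with the Higgs doublet, so that $N=4$ and $H^\dagger H=\frac12|\phi|^2$. We restore $\Lambda$, and write $\kappa=1/f^2$ and $\lambda_4=1/M_b^4$. These are couplings at the cutoff, and they are held fixed when the bulk parameters vary.

\subsection{The weak scale and the Higgs mass}

Consider the range
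\begin{equation}\label{range}
 0\le m_B^2\le\Lambda^2\,,\qquad0\le g\Lambda^2\le1\,,\qquad\lambda_2M_b^4\le0.005\,\Lambda^4\,,
\end{equation}
with $m_B$ and $g$ not both zero. The coefficient of $g$ in eq.~\eqref{mminus} is then at least $52/177>0.29$. The coefficient in eq.~\eqref{mplus} is at most $6I_6+0.015<0.58$. We may therefore use
\begin{equation}\label{m}
 m_-^2=m^2\,,\qquad m_+^2=2m^2\,,\qquad m^2\equiv m_B^2+0.29\,g\Lambda^4\,.
\end{equation}
For $m\ll\Lambda$ this gives
\begin{equation}\label{sizes}
 \bar\Gamma\simeq\frac{2\pi}{\ell}\,,\qquad
 \delta\simeq\frac{\pi\ln2}{\ell^2}\,,\qquad
 \eta\simeq\frac{2\pi f^2}{\ell^2m^2}\,,\qquad
 \ell\simeq\frac12\ln\frac{32\Lambda^2}{m^2}\,.
\end{equation}
The exact bulk dynamics fixes the logarithm in eq.~\eqref{classical} to within $\frac12\ln2\simeq0.35$.

We define the weak scale as the Goldstone decay constant, $v^2=-\varphi^2K_T'(0)=\kappa\varphi^2(1+\theta\eta)$. At lowest order in the gauge coupling this sets the mass of a $W$ boson with a flat bulk profile, as in ref.~\cite{DPR}. If only the brane term is gauged, as in ref.~\cite{BdRvN}, one uses $\kappa\varphi^2$ instead, which lies in the same range. In either case, under the conditions of \S2.4,
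\begin{equation}\label{final}
 v^2=\frac{M_b^4}{f^2}\Big(\lambda_2-\bar\Gamma+\tfrac12\theta\delta\Big)(1+\theta\eta)\,,\qquad
 m_h^2=\frac{2f^2\,(\lambda_2-\bar\Gamma+\theta\delta)}{1+\theta\eta}\,.
\end{equation}
For $\lambda_2=O(1)$, condition \eqref{heavy} holds whenever $m\gg f$. Both $v$ and $m_h$ then depend on $m_B$, $g$ and $\Lambda$ only through $\ell$, up to the small errors in eq.~\eqref{sizes}.

As an illustration, take $\Lambda=10^{16}$~GeV, $f=125$~GeV and $\lambda_2=0.91$. Evaluating eqs.~\eqref{ell} and \eqref{final} gives the following ranges:
\begin{center}
\begin{tabular}{c|ccc}
 $m$ (GeV) & $10^{8}$ & $10^{10}$ & $10^{12}$\\ \hline
 $m_h$ (GeV) & 135--138 & 123--127 & 98--104
\end{tabular}
\end{center}
Each range holds however $m^2$ is divided between $m_B^2$ and the loop term. Choosing $M_b\simeq208$~GeV gives $v\simeq246$~GeV in the middle column.

\subsubsection*{Fermion couplings}

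A brane fermion with Yukawa coupling $y_f$ to $\phi_0$ has mass $m_f=y_f\varphi$. Its coupling to the Higgs boson is $\hat y_f=y_fZ_h^{1/2}$. The square of $\hat y_fv/m_f$ is therefore $K_T'(0)/K_L'(m_h^2)$, and
\begin{equation}\label{yukawa}
 \frac{1-\eta}{1+\eta}\le\Big(\frac{\hat y_f}{m_f/v}\Big)^2\le\frac{1+\eta}{1-\eta}\,.
\end{equation}
The large departures from $m_f/v$ found in ref.~\cite{BdRvN} are thus absent for a heavy bulk, once the brane kinetic term is included in the normalization of the state.

\subsection{The role of the brane kinetic term}

A free bulk shows why $\kappa$ cannot be dropped. In that case $\lambda_4\varphi^2=\lambda_2-\Gamma(m_B^2)$, and the pole condition is
\begin{equation}\label{freepole}
 \kappa m_h^2+\Gamma(m_B^2)-\Gamma(m_B^2-m_h^2)=2\lambda_4\varphi^2\,.
\end{equation}
In the renormalized notation of ref.~\cite{BdRvN}, $\lambda_4\varphi^2\simeq4\pi^2/(|\lambda_{2\star}|\ell^2)$ at large $\ell$. For $\kappa=0$, eq.~\eqref{freepole} then reproduces their mass, $m_h^2=m_B^2(1-e^{-8\pi/|\lambda_{2\star}|})$.

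For general $\kappa$ and $m_h\ll m_B$, the same equations give
\begin{equation}\label{sens}
 \Big|\frac{\partial\ln\varphi^2}{\partial\ln m_B^2}\Big|
 =\frac{m_B^2\,\Gamma'}{\lambda_4\varphi^2}
 \simeq\frac{2m_B^2}{m_h^2}\;\frac{\Gamma'}{\kappa+\Gamma'}\,,
\end{equation}
with $\Gamma'=\Gamma'(m_B^2)$. The first factor is the sensitivity of an ordinary four-dimensional Higgs to a mass term $m_B^2$. The second is the fraction of the state's norm that lies in the bulk.

At $\kappa=0$ this fraction is one, so nothing is gained despite the logarithm. For $\kappa\gg\Gamma'$ the sensitivity is $2\pi f^2/(\ell^2m_h^2)$, with no power of $m_B$. It is of order one or less precisely when $f\lesssim\ell\,m_h/\sqrt{2\pi}$. The bulk scale can therefore be raised far above the weak scale without tuning, while $f$ cannot.

\subsection{Brane loops}

It remains to ask whether fluctuations of $\phi_0$ restore a power dependence on the bulk parameters. We answer this to all loop orders in the limit $N\to\infty$, with $Ng$, $N\lambda_4$ and $\varphi^2/N$ fixed. We take $m_B^2>0$ and return briefly to lattice units.

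In this limit the path integral is given by a Gaussian saddle point \cite{MZJ}, with self-consistent bulk and brane mass terms
\begin{equation}
 \mu^2(y)=m_B^2+g\av{|\phi(x,y)|^2}\,,\qquad\nu=-\lambda_2+\lambda_4\av{|\phi_0|^2}\,.
\end{equation}
The averages now include the brane field. Let $P(t)$ be defined by eq.~\eqref{Gamma}, with $M^2$ replaced by $\mu^2(y)+t$. The brane propagator is $1/[\kappa\hat p^2+\nu+P(\hat p^2)]$, and the background satisfies $[\nu+P(0)]\varphi=0$. Every saddle point with $\varphi\ne0$ therefore obeys
\begin{equation}\label{saddle}
 \frac{\lambda_2-P(0)}{\lambda_4}=\av{|\phi_0|^2}
 =\varphi^2+N\int\frac{\dd^4p}{(2\pi)^4}\,\frac1{\kappa\hat p^2+\Sigma(\hat p^2)}\,,
\end{equation}
where $\Sigma(t)=P(t)-P(0)$.

The Gaussian bulk field is the sum of two independent pieces. One is the extension of $\phi_0$ into the bulk by the minimizing profiles. These lie between zero and one, so its mean square is at most $\av{|\phi_0|^2}<\lambda_2/\lambda_4$. The other piece vanishes on the brane, and its variance per component lies between $1/[12+\mu^2(y)]$ and $I_6$. Hence $M_-^2\le\mu^2(y)\le M_+^2$, with
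\begin{equation}
 M_+^2=m_B^2+g\Big(NI_6+\frac{\lambda_2}{\lambda_4}\Big)\,,\qquad
 M_-^2=m_B^2+\frac{Ng}{12+M_+^2}\,.
\end{equation}

The derivative $P'(t)$ is the squared norm of the minimizing profile, so the maximum principle gives $0\le P'(t)\le\Gamma'(M_-^2+t)$. Together with the variational definition of $P$, this implies
\begin{equation}\label{Pbounds}
 \Gamma(M_-^2)\le P(0)\le\Gamma(M_+^2)\,,\qquad
 0\le\Sigma(t)\le\Sigma_-(t)\equiv\Gamma(M_-^2+t)-\Gamma(M_-^2)\,.
\end{equation}
Now subtract $1/(\kappa\hat p^2)$ from the integrand of eq.~\eqref{saddle} and add it back. In physical units the result is
\begin{equation}\label{largeN}
 \kappa\varphi^2=\frac{M_b^4}{f^2}\big[\lambda_2-P(0)\big]-NI_4\Lambda^2+Nf^2J\,,
\end{equation}
where the dimensionless remainder, written in lattice units, is
\begin{equation}
 J=\int\frac{\dd^4p}{(2\pi)^4}\,\frac{\Sigma(\hat p^2)}{\hat p^2\,[\hat p^2+\Sigma(\hat p^2)/\kappa]}\,.
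\end{equation}

The integrand is at most $\Sigma_-(t)/t^2$ at $t=\hat p^2$, and this function is decreasing by concavity. In the Brillouin zone, $\hat p^2\ge4p^2/\pi^2$ and $|p|\le2\pi$. Concavity also gives $\Sigma_-(t)\le t\,\Gamma(M_-^2)/M_-^2$ and $\Sigma_-(t)\le\Gamma(t)$. For $M_-^2\le16$ we obtain
\begin{equation}
 0\le J\le\frac{\pi^2}{256}\int_0^{16}\frac{\dd t}{t}\,\Sigma_-(t)
 \le\frac{\pi^2}{256}\Big[\Gamma(M_-^2)+\int_{M_-^2}^{16}\frac{\dd t}{t}\,\Gamma(t)\Big]
 =\frac{\pi^3}{64}\ln\ell(M_-)+O(1)\,.
\end{equation}

The bulk thus enters eq.~\eqref{largeN} through $P(0)$, which obeys the same kind of bound as eq.~\eqref{main}, and through $J$, which grows at most as a double logarithm. The term $-NI_4\Lambda^2$ is exactly the quadratic divergence of the four-dimensional $O(N)$ model. It must be cancelled by tuning $\lambda_2$ or by new physics on the brane. Because it contains neither $m_B$ nor $g$, changing the bulk potential does not disturb that cancellation.

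\section{Conclusions}

We have extended the self-localized Higgs of ref.~\cite{BdRvN} from a free classical bulk to an interacting quantum one. There are three results.
\begin{itemize}
\item The exact mass term induced on the brane lies between two free-field values, eq.~\eqref{main}. Bulk power divergences affect it only through a logarithm, which for a quartic doublet is determined to within about $0.35$.
\item With a brane kinetic term the same is true of the Higgs pole mass, eq.~\eqref{final}. The state stays localized, and its fermion couplings differ from the Standard Model values by at most $O(f^2/m^2)$.
\item At large $N$, brane loops introduce no power dependence on the bulk potential, eq.~\eqref{largeN}.
\end{itemize}

These results have definite limits. The bulk contains only scalars, and the numerical constants belong to the lattice completion. At finite $N$ we have no nonperturbative control of brane loops, and we have not included loops of Standard Model fermions or gauge bosons. The values of $f$ and $M_b$ are inputs. A complete model must still explain why these brane scales are small and must remove the brane's own quadratic divergence. Within the setting studied here, it does not also have to keep the bulk light.

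\appendix

\section{The Covariance Estimate}\label{AppCov}

Ref.~\cite{Menz} states eq.~\eqref{OM} for vector-valued sites and writes out the proof for scalar ones. For convenience we recall the argument, which builds on work of Helffer and Ledoux, in the form used here.

Let $\mathcal L=\sum_X\mathcal L_X$, with $\mathcal L_X=-\nabla_X^2+\nabla_XS_B\cdot\nabla_X$. Solve $\mathcal L\Phi=F-\av F$ and put $u_X=\nabla_X\Phi$. Integration by parts gives
\begin{equation}\label{rep}
 \Cov(F,F')=\sum_X\av{u_X\cdot\nabla_XF'}\,.
\end{equation}
Differentiate the equation for $\Phi$ with respect to $\phi_X$, multiply by $u_X$ and average. The result is
\begin{equation}\label{ident}
 \av{u_X\cdot\nabla_XF}=\sum_Y\av{|\nabla_Yu_X|^2}
 +\av{u_X\cdot(12+U_B'')\,u_X}-\sum_{Y\sim X}\av{u_X\cdot u_Y}\,,
\end{equation}
where $Y\sim X$ runs over the neighbours that are integrated over.

The $Y=X$ term of the first sum, together with the second term, equals $\av{(\mathcal L_X\Phi)^2}$. Eq.~\eqref{gap} says that $\mathcal L_X$ has spectral gap at least $12+m_-^2$, so this quantity is at least $(12+m_-^2)\av{|u_X|^2}$. Drop the other terms of the first sum and apply the Cauchy--Schwarz inequality:
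\begin{equation}
 \sum_Y(-\Delta+m_-^2)_{XY}\av{|u_Y|^2}^{1/2}\le\av{|\nabla_XF|^2}^{1/2}\,.
\end{equation}
Since $G_{m_-}$ has nonnegative entries, it may be applied to both sides. Substituting in eq.~\eqref{rep} gives eq.~\eqref{OM}.

\section{The Single-Site Gap}\label{AppGap}

This appendix derives eq.~\eqref{mminus}. The one-site action is
\begin{equation}
 S_1=\tfrac12c\,t+\tfrac14g\,t^2-h\cdot\phi\,,\qquad t=|\phi|^2\,,\qquad c=12+m_B^2>0\,.
\end{equation}
Its Hessian is bounded below by $R=c+gt$. We need a lower bound, uniform in $h$, on the first nonzero eigenvalue $\omega_1$ of $\mathcal L_1=-\nabla^2+\nabla S_1\cdot\nabla$. The spectrum is discrete because $S_1$ is uniformly convex.

The first step is Veysseire's harmonic-mean argument \cite{Veysseire}. Let $\Phi$ be an eigenfunction with eigenvalue $\omega_1$, and put $u=\nabla\Phi$. Then
\begin{align}
 \omega_1\av{|u|^2}_h=\av{(\mathcal L_1\Phi)^2}_h
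 &=\av{|\nabla u|^2}_h+\av{u\cdot S_1''u}_h\nonumber\\
 &\ge\omega_1\big(\av{|u|^2}_h-\av{|u|}_h^2\big)+\frac{\av{|u|}_h^2}{\av{1/R}_h}\,.
\end{align}
The last line applies the gap inequality to each component of $u$, and the Cauchy--Schwarz inequality to $\av{R|u|^2}_h$. It follows that $\omega_1\ge1/\av{1/R}_h$.

The angular average of $e^{h\cdot\phi}$ increases with $t$, while $1/R$ decreases. The two are therefore negatively correlated, and $\av{1/R}_h\le\av{1/R}_0$. Thus $\omega_1\ge\rho\equiv1/\av{1/R}_0$ for every $h$.

To bound $\rho$, integrate by parts at $h=0$:
\begin{equation}
 \av{tR\,F(t)}_0=\av{NF+2tF'}_0\,.
\end{equation}
Taking $F=R^{-2}$, and using $R\ge c$ and $\av{R^{-2}}_0\ge\rho^{-2}$, gives
\begin{equation}
 \av{t/R}_0=N\av{R^{-2}}_0-4g\av{t/R^3}_0\ge\frac N{\rho^2}-\frac{4g}{c^2}\av{t/R}_0\,.
\end{equation}
Since $g\av{t/R}_0=1-c/\rho$, this implies
\begin{equation}
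 \rho\,(\rho-c)\ge a\equiv\frac{Ngc^2}{c^2+4g}\,.
\end{equation}
So $\rho$ is at least the positive root $\rho_*$ of $\rho_*(\rho_*-c)=a$. That root satisfies $\rho_*\le c+a/c$, and hence
\begin{equation}
 \omega_1\ge\rho_*=c+\frac a{\rho_*}\ge c+\frac{ac}{c^2+a}=c+\frac{Ngc}{c^2+(N+4)g}\,.
\end{equation}
The right side is $12+m_-^2$, with $m_-^2$ given by eq.~\eqref{mminus}.

\end{document}
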